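\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cS{\mathcal{S}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\newcommand\step[1]{\medskip\noindent\textbf{#1.---}}

\title{On convergence groups whose limit set is a Schottky set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theory of groups with Schottky set boundary from relatively hyperbolic groups to all finitely generated convergence groups. We describe the stabilizers of the components of the incidence graph, determine the groups for which this graph is connected, and show that two components force the action to be geometrically finite and Kleinian. The main tool is a version of the finiteness theorems of Ahlfors and Bers for convergence groups on the 2-sphere.
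\end{abstract}

\section{Introduction}

The convergence groups of Gehring and Martin \cite{GM} retain only the topological dynamics of Kleinian groups. Martin and Skora \cite{MS} conjectured that little is lost on the 2-sphere: an orientation-preserving convergence group should be \emph{covered} by a Kleinian group, that is, obtained from one through an equivariant map of degree one. Much of the work on this question concerns geometrically finite actions, which are the boundary actions of relatively hyperbolic groups. Hruska and Walsh \cite{HW2} prove the conjecture for such actions when the group virtually has no 2-torsion, provided that the limit set contains no Sierpi\'nski carpet or that the relative Cannon conjecture holds. A proof of Cannon's conjecture has recently been announced in \cite{OAI}; we do not use it.

This paper is about actions whose limit set is a \emph{topological Schottky set}. This is a compact set $\cS\subsetneq S^2$ whose complementary components, called its \emph{disks}, form a null sequence of Jordan domains, such that two closed disks share at most one point and three share none. A point shared by two closed disks is a \emph{tangency point}. The \emph{incidence graph} $\Gamma(\cS)$ has a vertex for each disk and an edge for each tangency point.

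These notions are due to Ha\"issinsky, Paoluzzi and Walsh \cite{HPW}, who studied the case where $\cS$ is the Bowditch boundary of a relatively hyperbolic pair $(G,\mathcal P)$. They showed that $\Gamma(\cS)$ has one, two or infinitely many components, whose stabilizers are virtually deck groups of planar coverings of closed surfaces. With one component, $G$ is virtually a free product of a free group and parabolic subgroups, and is virtually covered by a Kleinian group. With two, it is virtually a closed surface group. Ha\"issinsky and Luo \cite{HLuo} have since proved that carpet-free Schottky limit sets of geometrically finite Kleinian groups are topologically rigid.

All of these results assume geometrical finiteness, although many finitely generated Kleinian groups with Schottky limit set are geometrically infinite. Here we remove this assumption. We call a free product of a finitely generated free group and finitely many closed orientable surface groups a \emph{compression body group}.

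\begin{mainthm}\label{thm:A}
Let $G$ act as a convergence group on a topological Schottky set $\cS$, with limit set $\cS$. Then the number of components of $\Gamma(\cS)$ is $1$, $2$ or $\infty$.

If $G$ is finitely generated, then every component has a stabilizer that is virtually a compression body group, hence virtually the deck group of a regular planar covering of a closed surface. Outside finitely many orbits of components, the stabilizers are virtually abelian.
\end{mainthm}

\begin{mainthm}\label{thm:B}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item A finite index subgroup of $G$ has a convergence action whose limit set is a topological Schottky set with connected incidence graph.
\item $G$ is virtually a compression body group and is not virtually abelian.
\end{enumerate}
\end{mainthm}

With two components, geometrical finiteness becomes a conclusion.

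\begin{mainthm}\label{thm:C}
Let a finitely generated group $G$ act as a convergence group on a topological Schottky set $\cS$, with limit set $\cS$, and suppose that $\Gamma(\cS)$ has two components. Then $G$ is virtually a closed surface group. Moreover, a homeomorphism from $\cS$ onto a Schottky set with round disks conjugates the action to that of a geometrically finite discrete subgroup of $\Isom(\HH^3)$.
\end{mainthm}

\begin{remark}
A relatively hyperbolic group with Schottky set boundary is finitely generated \cite[Cor.~5.8]{HPW}, so Theorems \ref{thm:A} and \ref{thm:C} contain Theorems A and C of \cite{HPW}. Finite generation is needed in Theorem \ref{thm:C} and in the second part of Theorem \ref{thm:A}. Indeed, the commutator subgroup of a surface group acting as in Theorem \ref{thm:C} is free of infinite rank and has the same limit set. In Theorem \ref{thm:B} the surface factors need no longer be parabolic; see Remark \ref{rem:degenerate}.
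\end{remark}

In \cite{HPW}, stabilizers are controlled by relative quasiconvexity, which is not available here. For Kleinian groups one would use Ahlfors' finiteness theorem \cite{Ahl} and Bers' area inequality \cite{Bers}. Their proofs rely on complex analysis, and the topological approach of Kulkarni and Shalen \cite{KS} relies on a compact core of the quotient 3-manifold. A convergence group comes with neither a conformal structure nor a 3-manifold. The following result, which does not involve Schottky sets, is our substitute.

\begin{mainthm}\label{thm:D}
Let $G$ be an infinite convergence group of orientation-preserving homeomorphisms of $S^2$, generated by $r$ elements. Then every component of the ordinary set $\Omega_G$ has a finitely generated stabilizer, and at most $84(r-1)$ orbits of components have stabilizers that are not virtually abelian. If the limit set is connected, then each component $O$ of $\Omega_G/G$ is an orbifold of finite topological type, and
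\[\sum_O\max\{0,-\chi(O)\}\le 2(r-1).\]
\end{mainthm}

The constant $2(r-1)$ is that of Bers, and it is attained by free Fuchsian groups of finite coarea.

Two questions are left open. Theorem \ref{thm:D} does not give all of Ahlfors' theorem; for instance, it does not exclude components with trivial stabilizer. We also do not know whether the geometrically infinite actions in Theorem \ref{thm:B} are always covered by Kleinian groups. Even for Kleinian examples, a covering by a geometrically finite group requires a Cannon--Thurston map, cf.\ \cite{Mj}.

Section \ref{sec:S2} proves the area inequality, for a class of surfaces more general than the ordinary set, and deduces Theorem \ref{thm:D}. Section \ref{sec:schottky} extends an action on a Schottky set to the sphere and describes the tangency points, which are blown up in Section \ref{sec:blow}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:incidence}, \ref{sec:one} and \ref{sec:two}.

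\section{Finitely generated convergence groups on $S^2$}\label{sec:S2}

An action of $G$ on a compact metric space $Z$ is a \emph{convergence action} if every sequence of distinct elements has a subsequence $(g_n)$ with \emph{attracting} and \emph{repelling} points $a,b\in Z$, meaning that $g_n\to a$ locally uniformly on $Z\setminus\{b\}$. Then $g_n^{-1}\to b$ locally uniformly on $Z\setminus\{a\}$. The attracting points form the limit set $\Lambda_G$, and $\Omega_G=Z\setminus\Lambda_G$. A point $p$ is \emph{conical} if it is the repelling point of such a sequence for which $g_n(p)$ converges to a point other than $a$.

We use the following standard facts, for $Z$ infinite \cite{GM,Tuk94}. The kernel of the action is finite. The action on $\Omega_G$ is properly discontinuous, and each orbit in $\Omega_G$ accumulates exactly on $\Lambda_G$. Every closed invariant set with at least two points contains $\Lambda_G$, and finite index subgroups have the same limit set. An element $c$ of infinite order is \emph{parabolic} or \emph{loxodromic}, according as $\Fix(c)=\Lambda_{\langle c\rangle}$ has one or two points. If $c$ is loxodromic, then $\langle c\rangle$ is cocompact on $Z\setminus\Fix(c)$ and has finite index in the stabilizer of either fixed point. If $\Lambda_G$ is infinite, then $G$ contains loxodromic elements and non-abelian free subgroups.

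We also use Ker\'ekj\'art\'o's theorem that finite groups of homeomorphisms of $S^2$ are conjugate into $O(3)$, and its consequence that a properly discontinuous action on a surface has an orbifold as quotient \cite[Thm~3.1]{HW1}. The sphere carries its round metric. A family of sets is \emph{null} if, for each $\varepsilon>0$, only finitely many have diameter at least $\varepsilon$.

Throughout this section, $G$ is an infinite convergence group of orientation-preserving homeomorphisms of $S^2$, generated by $r$ elements.

\begin{definition}\label{def:spread}
A \emph{spread} for $G$ is an oriented surface $R$, possibly disconnected, with a properly discontinuous action of $G$ and an equivariant continuous map $\pi:R\to S^2$ such that:
\begin{itemize}
\item[(R1)] the set $R_0=\pi^{-1}(\Omega_G)$ is dense in $R$, and $\pi|_{R_0}$ is an orientation-preserving embedding;
\item[(R2)] for every compact $K\subset R$, the family $(\pi(gK))_{g\in G}$ is null;
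\item[(R3)] for every compact $K\subset R$ and every $\varepsilon>0$, a neighborhood of $K$ has an orientation-preserving embedding in $S^2$ that is $\varepsilon$-close to $\pi$ and agrees with $\pi$ on a prescribed finite subset of $K\cap R_0$.
\end{itemize}
\end{definition}

We identify $R_0$ with its image. The basic example is $R=\Omega_G$. In Section \ref{sec:blow} we will construct spreads that pass through limit points.

Let $z$ be a singular 1-cycle in $S^2\setminus\{x,y\}$, with coefficients in any abelian group. We write $w(z;x,y)$ for the intersection number of $z$ with a path from $x$ to $y$, counted positively when the path crosses $z$ from right to left. It does not depend on the path, and it is invariant under orientation-preserving homeomorphisms.

\begin{lemma}\label{lem:cross}
Let $R$ be a spread and $\alpha$ a path in $R$ from $x\in R_0$ to $y\in R_0$. Let $z=\pi(z_1)+z_2$ be a cycle, where $z_1$ is a 1-chain in $R\setminus\{x,y\}$ with boundary in $R_0\setminus\alpha$, and $z_2$ is a 1-chain in $S^2\setminus\pi(\alpha)$. Then $w(z;x,y)$ is the intersection number of $z_1$ and $\alpha$ in $R$.
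\end{lemma}

\begin{proof}
Apply (R3) to the union of $\alpha$ and the support of $z_1$, obtaining an embedding $j$ that agrees with $\pi$ at $x$, $y$ and on $\partial z_1$. For $\varepsilon$ small, $j(z_1)+z_2$ is homologous to $z$ in $S^2\setminus\{x,y\}$, and $j(\alpha)$ misses $z_2$. Now compute $w$ along $j(\alpha)$.
\end{proof}

A non-trivial element of finite order fixes only two points of $S^2$, so by (R1) it is not the identity on any component of $R$. Since $G$ preserves the orientation of $R$, the points with non-trivial stabilizer form a closed discrete set. Let $R^\circ$ be its complement, so that $R^\circ\to R^\circ/G$ is a covering with group $G$.

Let $F\subset R^\circ/G$ be a compact subsurface, possibly disconnected. For a boundary circle $c$ of $F$, let $m_c\in\{1,2,\dots,\infty\}$ be the order of its holonomy in $G$. The \emph{area} of $F$ is
\[a(F)=-\chi(F)-\sum_{c\subset\partial F}\frac1{m_c}.\]

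\begin{theorem}\label{thm:area}
For every spread $R$ and every compact subsurface $F\subset R^\circ/G$, we have $a(F)\le 2(r-1)$.
\end{theorem}

\step{Scheme of the proof}
Suppose that $F$ lies in the boundary of a 3-manifold. A cycle of $F$ that dies in the manifold bounds a surface, and counting intersections with that surface gives a cohomology class of the manifold. This is the classical ``half lives, half dies'' argument. In Steps 1--4 we construct this class without a 3-manifold, as a sum of winding numbers in the sphere. In Step 5 we count dimensions. We use coefficients in the group von Neumann algebra, as in the computation of $L^2$-Betti numbers of 3-manifolds by Lott and L\"uck \cite{LL}. This detects the whole area of $F$, where ordinary coefficients would detect only its genus.

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $V$ be the von Neumann algebra of $G$. The group acts on $V$ by left multiplication, and all the chain, homology and cohomology groups below are right $V$-modules.

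\step{Step 1. Equivariant chains}
Triangulate $F$ and mark an interior point of each triangle. By (R1), after an ambient isotopy, all vertices and marked points lie in $R_0/G$. Let $\widetilde F\subset R$ be the full preimage of $F$. Write $x_t$ for the marked point of a triangle $t$ of $\widetilde F$, let $X\subset\Omega_G$ be the countable set of these points, and fix $o\in X$.

As $G$ is finitely generated, we can make $\widetilde F$ connected by attaching finitely many free orbits of abstract edges with distinct endpoints. We call these the \emph{new edges}. Then attach free orbits of 2-cells to obtain a simply connected complex $Y$.

A $k$-chain of $Y/G$ with coefficients in $V$ is the same as an equivariant function from the oriented $k$-cells of $Y$ to $V$, odd under change of orientation and supported on finitely many orbits. In these terms,
\[(\partial B)(e)=\sum_\tau[\tau:e]\,B(\tau),\]
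where $[\tau:e]$ is the incidence number and the sum is finite. Since $Y$ is simply connected, the first homology of this complex is $H_1(G;V)$. The subcomplex given by $\widetilde F$ computes $H_*(F;V)$.

Let $\mathcal B$ be the module of 2-chains $B$ such that $\partial B$ vanishes on the new edges. The map $B\mapsto[\partial B]$ sends $\mathcal B$ onto
\[\mathcal N=\ker\big(H_1(F;V)\to H_1(G;V)\big).\]

\step{Step 2. Drawing the edges in the sphere}
A \emph{drawing} $f$ assigns to each edge $e$ of $Y$ a path $f(e)$ in $S^2\setminus X$ with the same endpoints, so that:
\begin{itemize}
\item[(a)] $f(e)=\pi(e)$ for the edges of $\widetilde F$;
\item[(b)] the paths $f(e)$ form a null family;
\item[(c)] for each compact $K\subset R$, only finitely many new edges $e$ have $f(e)\cap\pi(K)\neq\emptyset$.
\end{itemize}
We do not require $f$ to be equivariant.

Let us show that drawings exist. The paths in (a) miss $X$ by (R1) and are null by (R2). Let $e$ represent an orbit of new edges. Join its endpoints by two circular arcs $\lambda_0,\lambda_1$ that miss $X$ and meet only at their ends. No point of $\Lambda_G$ is on both arcs. Hence there is $\delta>0$ such that each point near $\Lambda_G$ is at distance more than $\delta$ from one of them. For all but finitely many $g$ we can therefore choose $i(g)\in\{0,1\}$ with
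\[d\big(g^{-1}o,\lambda_{i(g)}\big)>\delta.\]
Choose $i(g)$ arbitrarily for the remaining $g$, and set $f(ge)=g\lambda_{i(g)}$.

If $(g_n)$ has repelling point $b$, then $g_n^{-1}o\to b$. So the arcs $\lambda_{i(g_n)}$ eventually avoid a fixed neighborhood of $b$, and their images under $g_n$ shrink. This gives (b). By (R2) applied to $K\cup\{o\}$, the set $g^{-1}\pi(K)$ lies within $\delta$ of $g^{-1}o$ for all but finitely many $g$. This gives (c).

\step{Step 3. A sum of winding numbers}
For $B\in\mathcal B$ and $x,y\in X$, put
\[u(x,y)=\sum_\tau w\big(f(\partial\tau);x,y\big)\,B(\tau)\in V,\]
where $\tau$ runs over the 2-cells of $Y$, each with one orientation. The support of $B$ consists of finitely many orbits. By (b), the corresponding loops $f(\partial\tau)$ form a null family, and they accumulate only on $\Lambda_G$. As $x,y\in\Omega_G$, the sum is finite. Clearly $u(x,y)+u(y,z)=u(x,z)$.

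The function $u$ does not depend on the drawing. Indeed, let $f'$ be another one. For the same reason as above, the integer $n_e=w(f(e)-f'(e);x,y)$ vanishes for all but finitely many edges, and it vanishes on the edges of $\widetilde F$. The two sums thus differ by
\[\sum_\tau\sum_e[\tau:e]\,n_e\,B(\tau)=\sum_{e\text{ new}}n_e\,(\partial B)(e)=0.\]
For $g\in G$, the assignment $e\mapsto g^{-1}f(ge)$ is again a drawing. Using it, together with $B(g\tau)=gB(\tau)$, we find
\begin{equation}\label{eq:equiv}
u(gx,gy)=g\,u(x,y).
\end{equation}
Therefore $\varphi_B(g)=u(o,go)$ satisfies $\varphi_B(gh)=\varphi_B(g)+g\varphi_B(h)$. We obtain a $V$-linear map
\[\Phi:\mathcal B\to H^1(G;V),\qquad B\mapsto[\varphi_B].\]

\step{Step 4. The kernel of $\Phi$}
Let $e$ be an interior edge of $\widetilde F$, with the triangle $t$ on its left and $t'$ on its right. We claim that
\begin{equation}\label{eq:jump}
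u(x_{t'},x_t)=(\partial B)(e).
\end{equation}
Let $\alpha$ be a path in $t\cup t'$ from $x_{t'}$ to $x_t$ that crosses $e$ once and meets no other edge. Let $E$ consist of $e$ and of the new edges whose drawings meet $\pi(\alpha)$; it is finite by (c). Choose a finite set $\mathcal T$ of 2-cells containing those that contribute to $u(x_{t'},x_t)$, and all cells in the support of $B$ that are incident to an edge of $E$.

The finite cycle $z=\sum_{\tau\in\mathcal T}f(\partial\tau)\otimes B(\tau)$ satisfies $w(z;x_{t'},x_t)=u(x_{t'},x_t)$. Each edge $e'\in E$ occurs in it with coefficient $(\partial B)(e')$. In particular, the new edges that meet $\pi(\alpha)$ do not occur. Lemma \ref{lem:cross} now gives \eqref{eq:jump}.

Suppose that $\Phi(B)=0$, say $\varphi_B(g)=gv-v$ with $v\in V$. Orient the triangles of $\widetilde F$ as $R$, and set $A(t)=u(o,x_t)+v$. By \eqref{eq:equiv},
\[A(gt)=\varphi_B(g)+g\,u(o,x_t)+v=gA(t),\]
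so $A$ is a 2-chain of $F$. By \eqref{eq:jump}, $\partial A$ and $\partial B$ agree on all interior edges. Thus $[\partial B]$ lies in the image $\mathcal I$ of $H_1(\partial F;V)$ in $H_1(F;V)$. It follows that $\mathcal N/(\mathcal N\cap\mathcal I)$ is a quotient of a submodule of $H^1(G;V)$.

\step{Step 5. Counting dimensions}
L\"uck's dimension is defined for all $V$-modules, is additive in exact sequences, and satisfies $\dim V=1$. Moreover, $\dim H_0(L;V)=1/|L|$ for every subgroup $L\le G$ \cite[Thms 6.7 and 6.54]{Luck}. The Euler characteristic formula and Step 4 give
\[-\chi(F)\le\dim H_1(F;V)\le\dim H_1(G;V)+\dim H^1(G;V)+\dim H_1(\partial F;V).\]
For a boundary circle $c$ we have $\dim H_1(c;V)=\dim H_0(c;V)=1/m_c$. The module $H_1(G;V)$ is a quotient of the kernel of a map $V^r\to V$ with cokernel $H_0(G;V)$, so its dimension is at most $r-1$. Finally, the 1-cocycles embed in $V^r$. The coboundaries form a copy of $V$, because $V\subset\ell^2(G)$ has no non-zero invariant vector. So $\dim H^1(G;V)\le r-1$, and the theorem follows.
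\end{proof}

To identify the stabilizers we use a consequence of Maskit's planarity theorem. A finitely generated group with a faithful, properly discontinuous, orientation-preserving action on a connected planar surface is isomorphic to a Kleinian function group \cite[Cor.~1.2]{Geo}. In particular it is virtually a compression body group; see \cite[Ch.~X]{Mas} and \cite{Bow}.

\begin{proposition}\label{prop:fg}
The stabilizer of each component of a spread is finitely generated and is virtually a compression body group. At most $84(r-1)$ orbits of components have stabilizers that are not virtually abelian.
\end{proposition}

\begin{proof}
Let $C$ be a component and $H$ its stabilizer. Since $C\cap R^\circ$ is connected, the holonomy maps the fundamental group of $\Sigma=(C\cap R^\circ)/H$ onto $H$. To prove finite generation we may assume that $\Sigma$ is not compact. Exhaust it by compact connected subsurfaces $F_n\subset\operatorname{int}F_{n+1}$. Then $H$ is the increasing union of the images $H_n$ of the groups $\pi_1(F_n)$.

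Call a circle \emph{active} if its holonomy is non-trivial. If $F_n$ has genus $\gamma_n$ and $k_n$ active boundary circles, then Theorem \ref{thm:area} gives
\[2\gamma_n-2+\frac{k_n}2\ \le\ 2\gamma_n-2+\sum_{c\subset\partial F_n}\Big(1-\frac1{m_c}\Big)=a(F_n)\le 2(r-1).\]
So $\gamma_n$ is eventually constant. From then on, each component $W$ of $F_{n+1}\setminus\operatorname{int}F_n$ is planar and meets $F_n$ in exactly one circle, which we call its inner circle.

The group $\pi_1(W)$ is generated by loops around all of its boundary circles but any chosen one. Hence, if the inner circle is active, so is some other boundary circle of $W$. Thus $k_n$ is eventually non-decreasing, and therefore eventually constant. At that stage each $W$ has at most one active boundary circle besides the inner one. Omitting that circle from the generators, we see that the holonomy of $W$ is generated by that of its inner circle. By van Kampen's theorem $H_{n+1}=H_n$, and so $H$ is finitely generated.

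By (R3), the surface $C$ has genus zero, that is, it is planar. The action of $H$ on $C$ is faithful, so $H$ is virtually a compression body group.

Choose a compact connected $F\subset\Sigma$ with holonomy group $H$. Then $H$ is a quotient of the fundamental group of the orbifold obtained by capping each boundary circle $c$ with a cone point of order $m_c$, or with a puncture if $m_c=\infty$. This orientable orbifold has Euler characteristic $-a(F)$. If $H$ is not virtually abelian, the orbifold is hyperbolic, and so $a(F)\ge1/42$. Distinct orbits of components give disjoint subsurfaces, and Theorem \ref{thm:area} applied to their union gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The first assertion is Proposition \ref{prop:fg} for $R=\Omega_G$. If $\Lambda_G$ is connected, the components of $\Omega_G$ are simply connected. Each $O$ then has a finitely generated orbifold fundamental group, so it has finite type. When $\chi(O)<0$, let $F_O$ be a compact core of $O$ with small disks around the cone points removed. The boundary curves of the core have infinite order, so $a(F_O)=-\chi(O)$. Apply Theorem \ref{thm:area} to the union of the $F_O$.
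\end{proof}

\section{Actions on topological Schottky sets}\label{sec:schottky}

Let $G$ act faithfully as a convergence group on a topological Schottky set $\cS$, with limit set $\cS$. The boundaries of the disks are exactly the non-separating Jordan curves of $\cS$ \cite[Prop.~5.5]{HPW}. Hence $G$ permutes the disks and acts on $\Gamma(\cS)$. We write $G_D$ and $G_p$ for the stabilizers of a disk $D$ and of a point $p$, and we put $\Omega=S^2\setminus\cS$.

The next statement is a variant of \cite[Thm~5.8]{Hai}. We include the proof because we need the charts that it provides.

\begin{proposition}\label{prop:extend}
The action extends to a convergence action on $S^2$ with limit set $\cS$. Each closed disk can be identified with the closed unit disk in such a way that all the maps $g:\overline D\to g\overline D$ are M\"obius transformations, possibly reversing orientation.
\end{proposition}

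\begin{proof}
Every convergence group on a circle is conjugate to a discrete group of M\"obius transformations \cite{Tuk88,Gab,CJ}. Use this to parametrize $\partial D$ for one disk $D$ in each orbit. Transport the parametrizations to the other circles by elements of $G$, and extend them over the disks by the Schoenflies theorem. Each map $g:\partial D\to\partial(gD)$ is now M\"obius, and we give it its unique M\"obius extension. This defines an action on $S^2$, which is continuous because the disks form a null family.

Let $(g_n)$ have attracting point $a$ and repelling point $b$ in $\cS$. If the convergence fails on $S^2$, then along a subsequence there are points $x_n$ in disks $D_n$ with $x_n\to x\ne b$ and $g_nx_n\to y\ne a$.

Suppose that the $D_n$ are distinct. Then $\partial D_n\to x$, so $\partial(g_nD_n)\to a$. Each disk then occurs finitely often among the $g_nD_n$, whence $g_nD_n\to a$, a contradiction. The same argument for $(g_n^{-1})$ applies if the $g_nD_n$ are distinct. So we may assume that $D_n=D$ and $g_nD_n=D'$ for all $n$. The M\"obius maps $g_n:\overline D\to\overline{D'}$ tend to $a$ locally uniformly on $\partial D\setminus\{b\}$. They therefore do so on $\overline D\setminus\{b\}$, which is again a contradiction.
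\end{proof}

We always use this extension. For a component $\Gamma_j$ of $\Gamma(\cS)$, let $T_j\subset S^2$ be the union of its open disks and its tangency points. The sets $T_j$ are path connected and pairwise disjoint.

\begin{lemma}\label{lem:jordan}
A Jordan curve $J$ that meets two distinct open disks has points of $\cS$ on both sides. Consequently, $J$ meets $T_j$ whenever the stabilizer of $\Gamma_j$ has finite index in $G$.
\end{lemma}

\begin{proof}
A side of $J$ that misses $\cS$ lies in a single disk $D$. Then $J\subset\overline D$, and $J$ meets no other open disk. This proves the first claim. If the stabilizer of $\Gamma_j$ has finite index, then $\overline{T_j}\supset\cS$. So the connected set $T_j$ has points on both sides of $J$.
\end{proof}

Observe that \emph{a loxodromic element fixes no tangency point}. Otherwise its square would preserve two closed disks, and each of them would contain both fixed points.

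\begin{lemma}\label{lem:tangency}
Suppose that $G$ is finitely generated and preserves orientation. Let $p$ be the tangency point of $D$ and $D'$, and let $P=G_D\cap G_{D'}$.
\begin{enumerate}
\item Either $P$ is trivial and $p$ is an ordinary point of both Fuchsian groups $G_D$ and $G_{D'}$, or $P$ is infinite cyclic and $p$ is a cusp of both.
\item There is an orientation-preserving homeomorphism $S^2\setminus\{p\}\to\R^2$ that sends $D$ to $\{y>1\}$ and $D'$ to $\{y<-1\}$, and in which the elements of $G_p$ have the form $(x,y)\mapsto\pm(x,y)+(n,0)$ with $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_D$ acts faithfully on $\overline D$ by Ker\'ekj\'art\'o's theorem, and it is finitely generated by Theorem \ref{thm:D}. Every limit point of a finitely generated Fuchsian group is conical or a cusp \cite{BM}.

Suppose that $p$ is conical for $G_D$. Then there are $g_n\in G_D$ and $a\ne a'$ in $\partial D$ with $g_np\to a'$ and $g_n\to a$ on $S^2\setminus\{p\}$. The diameters of the disks $g_nD'$ are bounded below, so along a subsequence $g_nD'$ is a fixed disk $D''\neq D$. Then $\overline D\cap\overline{D''}$ contains both $a$ and $a'$, which is impossible. As $P$ is the stabilizer of $p$ in $G_D$, and also in $G_{D'}$, this proves (1).

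By (1), $P$ acts freely and properly discontinuously on $S^2\setminus\{p\}$. If $P$ is trivial, the quotient is a plane in which $\overline D$ and $\overline{D'}$ give disjoint closed half-planes. Otherwise it is an open annulus in which they give disjoint closed collars of the two ends. If $G_p\ne P$, then $G_p/P$ acts on the quotient by an orientation-preserving involution that exchanges these two sets. By Ker\'ekj\'art\'o's theorem this is a half-turn, with one fixed point in the plane or two in the annulus.

In each of the four cases, the orbifold $(S^2\setminus\{p\})/G_p$, together with the image of the disks, is homeomorphic to that of the model in (2). We lift such a homeomorphism.
\end{proof}

\section{Blowing up the tangency points}\label{sec:blow}

In \cite[\S4]{HPW}, the rank-one parabolic points of a geometrically finite group are unpinched to produce a new convergence action on the sphere. In our setting a tangency point is not known to be parabolic. We therefore construct only the surface that would be the new ordinary set.

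\begin{proposition}\label{prop:blow}
Let $G$ be as in Section \ref{sec:schottky}, finitely generated and orientation-preserving. There is a spread
\[R=\Omega\sqcup\bigsqcup_pL_p,\]
where $p$ runs over the tangency points, $\pi$ is the identity on $\Omega$, and $\pi(L_p)=\{p\}$. The $L_p$ form a locally finite family of properly embedded lines, and the two sides of $L_p$ are the two disks tangent at $p$.
\end{proposition}

In particular $R$ is homotopy equivalent to $\Gamma(\cS)$, and its components are the surfaces $R_j=\pi^{-1}(T_j)$.

\begin{proof}
We construct $R$ and then check Definition \ref{def:spread}.

\step{Step 1. Construction}
Choose a chart as in Lemma \ref{lem:tangency} at one tangency point of each orbit, and transport it to the others by elements of $G$. The chart at $p$ identifies $D\cup D'$ with the complement of $L_p=\R\times\{\infty\}$ in the band
\[W_p=\R\times\big((\R\cup\{\infty\})\setminus[-1,1]\big).\]
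Here $\R\cup\{\infty\}$ is a circle. Glue all the bands to $\Omega$ by these identifications. For $M>0$ and $N>1$, define the \emph{box}
\[Q_p(M,N)=[-M,M]\times\{N\le|y|\le\infty\}\subset W_p.\]
Its image under $\pi$ shrinks to $p$ as $N\to\infty$. It follows that $\pi$ is continuous and that $R$ is a Hausdorff oriented surface. The maps in Lemma \ref{lem:tangency}(2) extend to the bands, so $G$ acts on $R$. Property (R1) and the assertions about the lines are immediate.

The \emph{halves} of a box $Q$ at $p$ are the compact sets $\pi(Q)\cap\overline D$ and $\pi(Q)\cap\overline{D'}$. Fix a $G$-invariant family of pairwise disjoint open horodisks, one at each cusp of each $G_D$. Call $Q$ \emph{small} if $p$ is not a cusp, or if $\pi(Q)\setminus\{p\}$ lies in the two horodisks at $p$. At a cusp, the complement of the horodisk in $\overline D\setminus\{p\}$ is compact modulo $P$, so $y$ is bounded on it. Hence $Q_p(M,N)$ is small for all large $N$.

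\step{Step 2. Property (R2)}
A compact subset of $R$ is covered by finitely many small boxes and a compact subset of $\Omega$. We may take the latter to meet every half of these boxes. So it is enough to show that a half $Q^+\subset\overline D$ of a small box at $p$ has a null orbit.

Otherwise, there are distinct $g_n$ with $\diam g_nQ^+$ bounded below. The disks $g_nD$ are then finite in number. After passing to a subsequence and multiplying on the left by a fixed element, we have $g_n\in G_D$. If $p$ is ordinary for $G_D$, then $Q^+$ is a compact subset of the ordinary set of $G_D$, and $g_nQ^+$ shrinks. If $p$ is a cusp, we may assume in the same way that $g_n\in P$, because disjoint horodisks form a null family. Then the $g_n$ are distinct horizontal translations in the chart, and $g_nQ^+$ shrinks to $p$. Both cases are contradictions.

\step{Step 3. Proper discontinuity}
Let each of $U$ and $U'$ be a compact subset of $\Omega$ or the interior of a small box. We must show that $gU$ meets $U'$ for only finitely many $g$. If one of them is a compact subset of $\Omega$, this follows from (R2), since the images of the translates of the other accumulate only on $\cS$.

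Suppose that it fails for two small boxes $Q,Q'$ at $p,p'$. Each non-empty set $gU\cap U'$ is open, so it meets $\Omega$. After replacing $Q'$ by a translate, we find halves $Q^+,Q'^+$ in the same closed disk $\overline D$, and infinitely many $g\in G_D$ with $gQ^+\cap Q'^+\cap D\ne\emptyset$. By Step 2, the sets $gQ^+$ and $g^{-1}Q'^+$ accumulate only on the limit set of $G_D$. So $p$ and $p'$ both belong to this limit set, and they are cusps. As the horodisks are disjoint, $gp=p'$ for all these $g$. They therefore lie in one coset of $P$. This is impossible, because $P$ acts properly discontinuously on $W_p$.

\step{Step 4. Property (R3)}
Replace $K$ by a compact neighborhood. It meets finitely many lines $L_p$. Choose $M$ such that $K\cap L_p\subset(-M,M)\times\{\infty\}$ for each of them. Let $E_p\subset S^2$ be the closed disk complementary to the square $(-N,N)^2$ in the chart at $p$. For $N>M$ large, the disks $E_p$ are pairwise disjoint, have diameter less than $\varepsilon$, and miss the prescribed finite set. By compactness we may also assume that $K\cap\pi^{-1}(E_p)$ lies in $Q_p(M,N)$ and misses its vertical sides.

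There is an orientation-preserving homeomorphism $Q_p(M,N)\to E_p$ that agrees with $\pi$ on the horizontal sides $[-M,M]\times\{\pm N\}$. These maps on the boxes, and $\pi$ on the rest of $K$, define the required embedding.
\end{proof}

\section{Components of the incidence graph}\label{sec:incidence}

To deal with actions that are not faithful we use \cite[Thm~1.3]{HLec}. It states that if a finitely generated group $G$ maps with finite kernel onto a group $Q$ that is virtually the fundamental group of a compact 2- or 3-manifold, then $G$ and $Q$ have isomorphic finite index subgroups. A finite index subgroup of a compression body group is again one, by Kurosh's theorem. So in the proofs of Theorems \ref{thm:A} and \ref{thm:C} we may assume that the action is faithful, and extend it to $S^2$ by Proposition \ref{prop:extend}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The count of components adapts the classical argument for ordinary sets; see \cite{Acc} and \cite[\S3]{HPW}. Suppose that there are finitely many components $\Gamma_1,\dots,\Gamma_k$, with $k\ge3$. A finite index subgroup preserves each of them. It contains a loxodromic element $c$, whose fixed points $a,b$ lie in none of the $T_j$.

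For $j=1,2$, join a point $x_j\in T_j$ to $cx_j$ by a path in $T_j$. The translates of this path under $\langle c\rangle$, together with $a$ and $b$, form a path from $a$ to $b$. It contains an arc $\alpha_j\subset T_j\cup\{a,b\}$ with the same ends. There are only countably many tangency points, so $\alpha_j$ meets an open disk of $T_j$. The Jordan curve $\alpha_1\cup\alpha_2$ thus meets two open disks and misses $T_3$, contrary to Lemma \ref{lem:jordan}.

Now let $G$ be finitely generated, and pass to its orientation-preserving subgroup. The components of $\Gamma(\cS)$ correspond equivariantly to those of the spread given by Proposition \ref{prop:blow}. Proposition \ref{prop:fg} then describes their stabilizers. Finally, if $M$ is a compression body, the preimage of its exterior boundary in the universal cover is a connected planar surface. It is a regular covering of a closed surface, with deck group $\pi_1(M)$.
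\end{proof}

\section{Connected incidence graphs}\label{sec:one}

Our examples come from the realization theorem for end invariants of Namazi--Souto \cite{NS} and Ohshika \cite{Ohs}, in the following special case. Let $(M,A)$ be a pared 3-manifold with $\partial M\setminus A$ incompressible. Prescribe on each component of $\partial M\setminus A$ either a conformal structure of finite type or a minimal filling lamination, with at least one conformal structure. Then there is a Kleinian group with relative compact core $(M,A)$ and with these end invariants.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (1). The subgroup stabilizes the only component, so it is virtually a compression body group by Theorem \ref{thm:A}. Its limit set is infinite, so it is not virtually abelian.

Assume (2), and let $M$ be a compression body such that $\pi_1(M)$ has finite index in $G$. Its exterior boundary $\partial_+M$ has genus at least two. We first find a pants decomposition $\gamma$ of $\partial_+M$ such that $(M,A)$ is pared, where $A$ consists of annuli around the curves of $\gamma$ and of the boundary tori. If $M$ is a product, any $\gamma$ will do.

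Otherwise, fill in the interior boundary of $M$ to obtain a handlebody. By Hempel \cite{Hem}, this handlebody is one side of a Heegaard splitting of distance at least three. Let $\gamma$ be a pants decomposition by meridians of the other side. Every curve of $\gamma$ then intersects every meridian of $M$ essentially. In particular $A$ and $\partial M\setminus A$ are incompressible. An incompressible annulus in $M$ that is not boundary parallel is vertical or boundary compressible. In both cases it has a boundary curve on $\partial_+M$ and can be made disjoint from a meridian. So no such annulus has its boundary in $A$. Since the curves of $\gamma$ are pairwise non-parallel, the annulus theorem shows that $(M,A)$ is pared.

Make each pair of pants a thrice-punctured sphere, and prescribe a minimal filling lamination on each interior boundary component of genus at least two. Let $K\cong\pi_1(M)$ be a Kleinian group with these end invariants. Thrice-punctured sphere groups are Fuchsian, so every component of $\Omega_K$ is a round disk, and $\Lambda_K$ is a Schottky set.

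The disks correspond to the lifts of the pairs of pants to the universal cover of $M$. Two lifts that are adjacent along a lift of a curve of $\gamma$ give disks that are tangent at the corresponding parabolic point. Since the preimage of $\partial_+M$ is connected, so is $\Gamma(\Lambda_K)$.
\end{proof}

\begin{remark}\label{rem:degenerate}
When $M$ is a product, $K$ is a closed surface group whose parabolic subgroups are all cyclic and whose incidence graph is connected. By \cite[Thm~B]{HPW}, no geometrically finite action has these properties.
\end{remark}

\section{Incidence graphs with two components}\label{sec:two}

Martin and Tukia \cite{MT} studied convergence groups with two invariant components in the ordinary set. Here the role of these components is played by two invariant trees of disks.

Let $G$ be as in Theorem \ref{thm:C}, acting faithfully. By Theorem \ref{thm:A}, it has a torsion-free normal subgroup $H$ of finite index that preserves the orientation and both components $\Gamma_1,\Gamma_2$. Let $R=R_1\sqcup R_2$ be the spread for $H$ given by Proposition \ref{prop:blow}.

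\begin{lemma}\label{lem:trees}
The graphs $\Gamma_1$ and $\Gamma_2$ are trees, and every non-trivial $c\in H$ acts as a translation on at least one of them. If $c$ is parabolic, its fixed point is a tangency point.
\end{lemma}

\begin{proof}
A cycle in $\Gamma_j$ would give a Jordan curve in $T_j$ through at least two open disks. It would miss $T_{3-j}$, contrary to Lemma \ref{lem:jordan}.

An element that inverts an edge has order two by Lemma \ref{lem:tangency}, so $H$ acts without inversions. If $c$ fixed a vertex in each tree, the two closed disks would both contain $\Fix(c)$, and an edge would join $\Gamma_1$ to $\Gamma_2$. So $c$ translates along an axis in some $\Gamma_j$.

Join consecutive tangency points of this axis by crosscuts of the disks, equivariantly under $c$. This gives a $c$-invariant line in $T_j\setminus\Fix(c)$ whose ends converge to $\Fix(c)$. If $c$ is parabolic, adding the fixed point gives a Jordan curve. By Lemma \ref{lem:jordan} this curve meets $T_{3-j}$, and it can only do so at the fixed point.
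\end{proof}

Let $c\in H$ be non-trivial. Call an index $j$ \emph{free} for $c$ if $\Fix(c)\cap T_j=\emptyset$. Both indices are free if $c$ is loxodromic, and exactly one is free if $c$ is parabolic.

For a free index $j$, there is a $c$-invariant properly embedded line $\ell_j\subset R_j$ that meets each $L_p$ at most once. Indeed, if $c$ preserves a disk of $\Gamma_j$, we take the axis of $c$ in that disk. Otherwise we take a line that follows the axis of $c$ in the tree.

\begin{lemma}\label{lem:sides}
For any choice of such lines, the set
\[J=\Fix(c)\cup\bigcup_{j\text{ free}}\pi(\ell_j)\]
is a Jordan curve with points of $\cS$ on both sides. For each free index $j$, the map $\pi$ sends the two sides of $\ell_j$ in $R_j$ into the closures of opposite sides of $J$.
\end{lemma}

\begin{proof}
The surface $R_j$ is a plane, since $\Gamma_j$ is a tree. The map $\pi$ is injective on $\ell_j$, and the ends of $\pi(\ell_j)$ converge to the attracting and repelling points of $c$. So $J$ is a Jordan curve. It meets two open disks; in the parabolic case this is because $c$ is a translation of the tree with free index. Hence Lemma \ref{lem:jordan} applies.

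Let $\alpha$ be a path in $R_j$ between two points of $\Omega\setminus\ell_j$. The compact set $\pi(\alpha)$ misses $\Fix(c)$ and $T_{3-j}$. So $J=\pi(z_1)+z_2$, where $z_1$ is a long subarc of $\ell_j$ with ends in $\Omega$, and $z_2$ misses $\pi(\alpha)$. By Lemma \ref{lem:cross}, $J$ separates the ends of $\alpha$ if and only if $\ell_j$ does. The claim follows because $\Omega$ is dense in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The group $H$ acts freely and properly discontinuously on the planes $R_j$. Thus $\Sigma_j=R_j/H$ is a surface with fundamental group $H$.

\step{Step 1. The surfaces $\Sigma_j$ are closed}
Suppose that $\Sigma_1$ is not compact. As $H$ is finitely generated and non-trivial, $\Sigma_1$ has an annular end whose core represents a non-trivial element $c$. Let $J$ be a curve given by Lemma \ref{lem:sides} for $c$.

We claim that there is a $c$-invariant properly embedded line $\ell_1\subset R_1$ each of whose sides is sent by $\pi$ into the closure of a single side of $J$. If the index $1$ is free, this is part of the lemma. Otherwise $c$ fixes a tangency point $p\in T_1$, and $J\subset T_2\cup\{p\}$. We then take $\ell_1=L_p$: its sides are connected and their images miss $J$.

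Fix $y\in R_1\cap\Omega$. In the annulus $R_1/\langle c\rangle$, the image of $Hy$ is closed and discrete. It also misses a neighborhood of the end that covers the chosen end of $\Sigma_1$. Hence, apart from finitely many $\langle c\rangle$-orbits, $Hy$ lies on one side of $\ell_1$. The exceptional orbits accumulate in $S^2$ only on $\Fix(c)\subset J$. So $\cS$, the set of accumulation points of $Hy$, lies in the closure of one side of $J$. This contradicts Lemma \ref{lem:sides}.

The same argument applies to $\Sigma_2$. Thus $H$ is a closed orientable surface group, of genus at least two since it is not abelian.

\step{Step 2. A map from the circle}
Write $\Sigma=\HH^2/H$ for a closed hyperbolic surface with group $H$. The lines $L_p\subset R_j$ are locally finite, so they project to a finite union $\gamma_j$ of disjoint essential simple closed curves in $\Sigma_j$. No two of these curves are homotopic, since a non-trivial element fixes at most one tangency point. By the Dehn--Nielsen theorem and an isotopy, we may identify $R_j$ equivariantly with $\HH^2$ so that the lines $L_p$ are geodesics. We obtain two equivariant maps $\pi_1,\pi_2:\HH^2\to S^2$, and we regard $\gamma_1$ and $\gamma_2$ as geodesic multicurves in $\Sigma$.

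Choose finitely many simple closed geodesics that cut $\Sigma$ into disks, none of them a component of $\gamma_1$ or $\gamma_2$. Let $\mathcal L$ be the set of their lifts. If $\ell\in\mathcal L$ has stabilizer $\langle c\rangle$, then $c$ preserves no $L_p$, so it is loxodromic by Lemma \ref{lem:trees}. Lemma \ref{lem:sides} applies to
\[J(\ell)=\pi_1(\ell)\cup\pi_2(\ell)\cup\Fix(c).\]

These curves form a null family. To see this, take $h_n\in H$ in distinct cosets $h_n\langle c\rangle$, and fix $y\in\Omega$. We may choose the representatives so that $h_n^{-1}y$ stays in a compact subset of $S^2\setminus\Fix(c)$. A subsequence of $(h_n)$ then has a repelling point $b\notin\Fix(c)$. The curve $J(\ell)$ is the union of two short arcs around $\Fix(c)$ that miss $b$, and of the image of a compact subset of $R$. Under $h_n$, the arcs shrink by the convergence property and the rest shrinks by (R2). So $\diam h_nJ(\ell)\to0$.

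Fix $o\in\HH^2$ off the lines of $\mathcal L$ and off the lifts of $\gamma_1\cup\gamma_2$, and let $\xi\in\partial\HH^2$. The ray from $o$ to $\xi$ crosses infinitely many lines $\ell_n\in\mathcal L$. Let $U_n$ be the half-plane bounded by $\ell_n$ that does not contain $o$. The $U_n$ determine a neighborhood basis of $\xi$.

The curves $J(\ell_n)$ meet $\cS$, and their diameters tend to zero. So for large $n$ they bound closed disks $\Delta_n$ that miss $\pi_1(o)$ and $\pi_2(o)$, with $\diam\Delta_n\to0$. By Lemma \ref{lem:sides},
\begin{equation}\label{eq:trap}
\pi_j(U_n)\subset\Delta_n\quad\text{and}\quad\pi_j(\HH^2\setminus U_n)\cap\operatorname{int}\Delta_n=\emptyset\qquad(j=1,2).
\end{equation}
Hence $\pi_1$ and $\pi_2$ extend continuously to $\partial\HH^2$, with the same boundary map $f$. This map is equivariant. Its image is the set of accumulation points of $H\pi_1(o)$, which is $\cS$.

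\step{Step 3. The fibers of $f$}
The two ends of a line $L_p$ are sent to $p$. Conversely, let $f(\xi)=f(\eta)=q$ with $\xi\ne\eta$, and take the lines $\ell_n$ associated with $\xi$. For large $n$ they separate $\xi$ from $\eta$, so $q\in J(\ell_n)$ by \eqref{eq:trap}.

A point of $J(\ell_n)\cap\cS$ is either a tangency point or a fixed point of the stabilizer of $\ell_n$. The second case holds for at most one $n$, since the stabilizer of a loxodromic fixed point is virtually cyclic. So $q$ is a tangency point, and $L_q$ meets $\ell_n$ for all large $n$. Thus $\xi$ is an end of $L_q$. By symmetry, so is $\eta$.

We conclude that $\cS$ is equivariantly homeomorphic to the quotient of $\partial\HH^2$ obtained by identifying the two ends of each lift of a curve of $\gamma_1$ or $\gamma_2$.

\step{Step 4. Uniformization}
By Lemma \ref{lem:trees}, no essential closed curve of $\Sigma$ can be homotoped off $\gamma_1$ and also off $\gamma_2$. Hence $\Sigma\times[0,1]$, with annuli around $\gamma_1\times\{0\}$ and $\gamma_2\times\{1\}$, is an acylindrical pared manifold. By Thurston's hyperbolization theorem \cite{Mor}, it is uniformized by a geometrically finite Kleinian group $K\cong H$ whose convex core has totally geodesic boundary. The limit set $\Lambda_K$ is a Schottky set with round disks. It has measure zero because $K$ is geometrically finite.

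By Floyd's theorem \cite{Flo}, there is an equivariant map from $\partial\HH^2$ onto $\Lambda_K$ that identifies the two fixed points of each element that is parabolic in $K$, and nothing else. With Step 3, this gives an equivariant homeomorphism $\phi:\cS\to\Lambda_K$.

For $g\in G$, the homeomorphism $\phi g\phi^{-1}$ of $\Lambda_K$ normalizes $K$. A conjugacy between the actions of geometrically finite Kleinian groups on their limit sets is quasisymmetric \cite[Thm~3.3]{Tuk85}. A quasisymmetric map between round Schottky sets of measure zero is the restriction of a M\"obius transformation \cite[Thm~1.1]{BKM}. Therefore $\phi G\phi^{-1}$ is the restriction of a subgroup of $\Isom(\HH^3)$. This subgroup contains $K$ with finite index, so it is discrete and geometrically finite.
\end{proof}

\end{document}
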